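\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FFpb}{\overline{\mathbb{F}}_p}
\newcommand{\Cf}{\mathbf{C}^\flat}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\rb}{\overline{r}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rmd}{rem}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
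\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Explicit crystalline lifts via Kummer theory]{Explicit crystalline lifts for $\operatorname{GL}_2$ via Kummer theory:\\ irregular weights and the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an explicit Kummer theoretic criterion for a two-dimensional mod $p$ representation of the Galois group of a $p$-adic field $K$ to have a crystalline lift of a given small Hodge type. Both $p$ and $K$ are arbitrary. The type may be irregular, and its gaps can then be as large as the cardinality of the residue field. For Serre weights and $p>2$ the criterion is a theorem of Bartlett--Steinmetz.

Our bound on the type is optimal. One step beyond it, the existence of a lift can change when the weights are permuted among the embeddings of $K$ above a single embedding of the residue field.
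\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection*{Overview}
Serre's recipe \cite{Ser} for the weight of a mod $p$ Galois representation has two ingredients. One is the action of tame inertia. The other, needed for an extension of the trivial character by the cyclotomic character, is whether the extension class lies in the image of
$$
\ZZ_p^\times\otimes\FFpb\rightarrow H^1(G_{\QQ_p},\FFpb(\overline{\chi}_{\mathrm{cyc}})).
$$
Over a totally real field the weights are instead predicted by the existence of crystalline lifts. Algebraic modular forms lead to the Hodge types attached to Serre weights \cite{GLS15}. The conjectures of Diamond--Sasaki \cite{DS1,DS2} on geometric Hilbert modular forms involve other types as well, including the irregular types of forms of partial weight one. In each case one would like to decide explicitly whether a lift exists.

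For Serre weights and $p>2$, Bartlett and Steinmetz \cite[Theorem 1.1]{BS} did this by generalising Serre's Kummer theoretic condition. We remove the hypothesis on $p$, extend the criterion to a much larger class of Hodge types, and show that no criterion of this shape can hold for all types.

\subsection*{Crystalline lifts and the main result}
Let $K/\QQ_p$ be finite, with residue field $k$ of cardinality $p^f$ and ramification degree $e$. After a twist, a two-dimensional Hodge type $\lambda$ has weights $\{0,r_\kappa\}$ at each $\kappa\colon K\to\overline{\QQ}_p$, with \emph{gaps} $r_\kappa\geq0$. It is regular if no gap is zero. We exclude the trivial case where all gaps vanish. Call $\lambda$ \emph{small} if each $\tau\colon k\to\FFpb$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $\sum_{\kappa|\tau}\max(r_\kappa-1,0)\leq p-1$.
\item[(b)] Exactly one gap above $\tau$ exceeds $1$, and it is at most $p^g$. Here $g\geq1$ is the least integer such that some gap above $\tau\circ\varphi^g$ is non-zero, and $\varphi$ is the Frobenius of $k$.
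\end{enumerate}
The type of a Serre weight has gaps $(r,1,\ldots,1)$ above each $\tau$, with $1\leq r\leq p$, so it is small.

Let $L$ be a large enough tame extension of $K$, with residue field $l$. In Section~\ref{sec-AH} the Artin--Hasse exponential and the Kummer map are used to define
$$
\Psi\colon vl[[v]]\otimes_{\FF_p}\FFpb\rightarrow H^1(G_L,\FFpb).
$$

\begin{thm}\label{thmA}
Let $p$ be any prime, let $\lambda$ be small, and let $\rb=\sm{\chi_1}{c}{0}{\chi_2}\colon G_K\to\GL_2(\FFpb)$ be continuous. There are an explicit finite set $S_\lambda(\chi_1,\chi_2)$ and an explicit subspace $\Psi_\lambda(\chi_1,\chi_2)\subset H^1(G_L,\FFpb)$, depending only on $\chi_1|_{I_K}$, $\chi_2|_{I_K}$ and the multisets $\{r_\kappa\}_{\kappa|\tau}$, such that $\rb$ has a crystalline lift of type $\lambda$ if and only if
\begin{enumerate}
\item $S_\lambda(\chi_1,\chi_2)$ is non-empty, and
\item $c|_{G_L}\in\Psi_\lambda(\chi_1,\chi_2)$.
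\end{enumerate}
\end{thm}

This is Theorem~\ref{main}; irreducible $\rb$ are treated in Theorem~\ref{ss}. Apart from one case in which (2) is vacuous, the subspace is
$$
\Psi_\lambda(\chi_1,\chi_2)=\Psi\Bigl(\bigoplus_\tau v^{m_\tau}l[[v^{p^f-1}]]\otimes_{k,\tau}\FFpb\Bigr),
$$
where $\tau$ runs over the embeddings with a non-zero gap above them and $m_\tau$ is given by \eqref{eq-m}. For Serre weights this gives the theorem of Bartlett--Steinmetz for every $p$ (Corollary~\ref{serre}).

One would like such a theorem for every Hodge type. This is impossible, even if $p-1$ in (a) is only replaced by $p$.

\begin{thm}\label{thmB}
For every $p$ there are a field $K$, a reducible $\rb\colon G_K\to\GL_2(\FFpb)$ and types $\lambda_1,\lambda_2$ with the following properties. Each type has exactly $p$ non-zero gaps, all equal to $2$, and for both types these lie above the same embedding of $k$. The representation $\rb$ has a crystalline lift of type $\lambda_1$, but none of type $\lambda_2$.
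\end{thm}

The bound in (b) is also sharp (Remark~\ref{sharpb}). The types in Theorem~\ref{thmB} are irregular. For regular types beyond (a), the Breuil--M\'ezard conjecture predicts an answer in terms of Serre weights, and we prove nothing about those types.

\subsection*{Relation to earlier work}
For Serre weights, the semisimple case is due to Gee--Liu--Savitt \cite{GLS14,GLS15} and, when $p=2$, to Wang \cite{Wan}. Class field theoretic descriptions of the extension classes were given in \cite{DDR,CEGM,Ste}. By Wang's work these are available when $p=2$, so for Serre weights our contribution is the Kummer theoretic form at that prime.

For other regular types, Bartlett \cite{Bar} proved Breuil--M\'ezard identities when $p>2$ and $\sum_{\kappa|\tau}r_\kappa\leq p$. Pham--Yin \cite{PY} have extended them, for general groups, to regular types satisfying (a) with at least one strict inequality. For these types and odd $p$, Theorem~\ref{thmA} can be deduced from \cite{PY} and \cite{BS}. Irregular types with gaps at most $p$ have been studied for unramified $K$ in \cite{DS1,Wie,BBH,KLS}, and for ramified quadratic $K$ in \cite{DS2}. The bound $p^g$ has a precedent in the Lubin--Tate form of Fontaine--Laffaille theory \cite{FL}. We know of no earlier criterion for irregular types over a general $K$, and of no earlier example as in Theorem~\ref{thmB}.

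\subsection*{Method of proof}
In \cite{BS} the lifts are extensions of crystalline characters, and a dimension count shows that there are enough of them. For general small types reducible lifts do not suffice, so we construct lifts in another way.

\subsubsection*{Step 1} By Kisin's theory, crystalline representations come from Frobenius matrices $C$ satisfying a monodromy condition. Using a contraction, we show that such $C$ have the same reductions as the matrices $\Lambda$ satisfying a polynomial approximation to that condition (Theorem~\ref{lifting}). This works in any dimension. The factorisation $C=\Lambda Y$ with $Y\equiv1$ goes back to \cite{GLS14,GLS15}, and such approximations are used in \cite{LLLM,Bar,PY}. For regular types this step is a pointwise form of \cite[Propositions 1.5 and 1.6]{PY}.

\subsubsection*{Step 2} In dimension two we determine the reductions of the $\Lambda$ (Proposition~\ref{model}). We use Bartlett's degenerations of products of flag varieties \cite{Bar} and, as in \cite{PY}, equivariant intersection theory.

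\subsubsection*{Step 3} As in \cite{BS}, the $G_K$-action is read off from $C$ modulo $p$ as an Artin--Schreier cocycle, which is then rewritten as a Kummer cocycle. For odd $p$ the last step is a lemma of Abrashkin \cite{Abr}. We give a proof for all $p$ (Theorem~\ref{kummer}); for $p=2$ the exponential has to be modified.

\section{Hodge types}\label{sec-types}
Throughout, $p$ is any prime. Fix a uniformiser $\pi$ of $K$, with minimal polynomial $E(u)$ over $W(k)$, and a $(p^f-1)$-th root $\pi_L$ of $\pi$ in a completed algebraic closure $\mathbf{C}$. Fix $\tau_0\colon k\to\FFpb$, and put $\tau_i=\tau_0\circ\varphi^i$ for $i\in\ZZ/f$. We write $\kappa|i$ if $\kappa\colon K\to\overline{\QQ}_p$ induces $\tau_i$.

Let $\omega(g)\in k^\times$ be the reduction of $g(\pi_L)/\pi_L$, and let $\omega_i=\tau_i\circ\omega$. For a tuple of integers $a=(a_i)$ put $\Omega_i(a)=\sum_{j=0}^{f-1}p^ja_{i+j}$ and $\omega^a=\prod_j\omega_j^{a_j}$. Then
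\begin{equation}\label{eq-Omega}
\omega^a=\omega_i^{\Omega_i(a)},\qquad p\,\Omega_{i+1}(a)=\Omega_i(a)+(p^f-1)a_i.
\end{equation}
The cyclotomic character $\chi_{\mathrm{cyc}}$ has Hodge--Tate weights $1$. For any integers $a_\kappa$ there is a crystalline character with these weights, and its reduction on inertia is $\omega^a$ with $a_i=\sum_{\kappa|i}a_\kappa$. So we may twist, and consider only types $\lambda$ with weights $\{0,r_\kappa\}$ and $r_\kappa\geq0$. We assume that some $r_\kappa$ is non-zero; otherwise a lift exists exactly when $\rb$ is unramified. Set
$$
d_i=\#\{\kappa|i : r_\kappa>0\},\qquad R_i=\sum_{\kappa|i}r_\kappa,\qquad n_i=R_i-d_i,\qquad r_i=\max_{\kappa|i}r_\kappa,
$$
and $\Sigma=\{i:d_i>0\}$. For $i\in\Sigma$ let $g_i\geq1$ be least with $i^+:=i+g_i\in\Sigma$, and put $q_i=p^{g_i}$.

\begin{defn}
The type $\lambda$ is
\begin{itemize}
\item \emph{bounded} if $n_i\leq q_i-1$ for all $i\in\Sigma$;
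\item \emph{small} if it is bounded and each $i\in\Sigma$ has $n_i\leq p-1$ or $r_i=n_i+1$;
\item \emph{extremal} if $d_i=e$ and $n_i=p-1$ for all $i$.
\end{itemize}
\end{defn}
This agrees with the definition in the introduction. For bounded types, $r_i\leq n_i+1\leq q_i$ when $i\in\Sigma$.

\begin{lem}\label{height}
If $\lambda$ is bounded and $i\in\Sigma$, then $\Omega_i(R)\leq(p^f-1)(1+\frac{e}{p-1})$. Equality holds only if $\lambda$ is extremal.
\end{lem}
\begin{proof}
Let $0=a_0<a_1<\dots<a_m=f$ be the integers $a\in[0,f]$ with $i+a\in\Sigma$. Then $\Omega_i(n)\leq\sum_{j<m}(p^{a_{j+1}}-p^{a_j})=p^f-1$. Also $\Omega_i(d)\leq e(p^f-1)/(p-1)$. Equality in the second forces every $d_j=e$, and equality in the first then forces every $n_j=p-1$.
\end{proof}

\section{Explicit weights in the semisimple case}

\begin{defn}
For a tuple of integers $s=(s_i)$ we always write $t_i=R_i-s_i$. Given characters $\chi_1,\chi_2\colon G_K\to\FFpb^\times$, let $S_\lambda(\chi_1,\chi_2)$ be the set of $s$ such that
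$$
0\leq s_i\leq R_i\ \text{ and }\ \max(s_i,t_i)\geq r_i\ \text{ for all }i,\qquad \chi_1|_{I_K}=\omega^s,\qquad\chi_2|_{I_K}=\omega^t.
$$
\end{defn}

Extend $\tau_0$ to the quadratic extension of $k$, and let $\omega'_j$, for $j\in\ZZ/2f$, be the fundamental character of $I_K$ attached to $\tau_0\circ\varphi^j$.

\begin{thm}\label{ss}
Let $\lambda$ be small.
\begin{enumerate}
\item $\chi_1\oplus\chi_2$ has a crystalline lift of type $\lambda$ if and only if $S_\lambda(\chi_1,\chi_2)\neq\emptyset$.
\item An irreducible $\rb$ has a crystalline lift of type $\lambda$ if and only if there are integers $s_j\geq0$, for $j\in\ZZ/2f$, with
$$
s_j+s_{j+f}=R_j,\qquad\max(s_j,s_{j+f})\geq r_j,\qquad \rb|_{I_K}\cong\prod_j(\omega_j')^{s_j}\oplus\prod_j(\omega'_j)^{s_{j+f}}.
$$
\end{enumerate}
\end{thm}
The proof is given in Section~\ref{sec-proof}.

\section{The Artin--Hasse exponential}\label{sec-AH}
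Let $L=K'(\pi_L)$, where $K'/K$ is unramified of degree prime to $p$ and divisible by $p-1$. We take $K'$ large enough that the characters $\chi_1,\chi_2$ under consideration are trivial on $G_L$. Then $L/K$ is Galois of degree prime to $p$. The field $L$ contains a $(p-1)$-th root of $-p$, and hence $\mu_p$. Let $l$ be its residue field.

Let $\Cf$ be the tilt of $\mathbf{C}$, and $\fm$ the maximal ideal of $\O_{\Cf}$. Fix compatible systems of $p$-power roots $v=(\pi_L,\pi_L^{1/p},\ldots)$ and $\epsilon=(1,\epsilon_1,\ldots)$ in $\O_{\Cf}$, with $\epsilon_1\neq1$. Put $u=v^{p^f-1}$; fractional powers of $u$ mean the corresponding powers of $v$. Normalise the valuation by $\val(u)=1$, so that
$$
\val(\epsilon-1)=e^*:=\frac{ep}{p-1}.
$$
If $g\in G_L$ then $g(v)/v\in\epsilon^{\ZZ_p}$, so
\begin{equation}\label{eq-gv}
g(v)/v\equiv1\bmod u^{e^*}\qquad(g\in G_L).
\end{equation}
Let $K_\infty/K$ be generated by the $p$-power roots of $\pi$ making up $u$. Then $G_{K_\infty}$ surjects onto the tame quotient of $G_K$. It acts on $l((v))\subset\Cf$ through $\Gal(L/K)$, with $g(v)=\omega(g)v$. We embed $W(l)[[v]]$ in $\Ainf=W(\O_{\Cf})$ by $v\mapsto[v]$, so that $\varphi(v)=v^p$.

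\begin{con}
The Artin--Hasse exponential $E^{\mathrm{AH}}(y)=\exp\bigl(\sum_{j\geq0}\varphi^j(y)/p^j\bigr)$ is a homomorphism from $vW(l)[[v]]$ to $1+vW(l)[[v]]$. For $a\in L^\times$ define $c_a\colon G_L\to\FF_p$ by $g(a^{1/p})=\epsilon_1^{c_a(g)}a^{1/p}$. For $y\in vl[[v]]$ with lift $\tilde y\in vW(l)[[v]]$, put $\Psi_0(y)=c_a$ with $a=E^{\mathrm{AH}}(\tilde y)|_{v=\pi_L}$. Define
$$
\Psi(y)=\begin{cases}\Psi_0(y)&\text{if }p>2,\\ \Psi_0(y-\varphi(y))&\text{if }p=2,\end{cases}
$$
and extend $\Psi_0$, $\Psi$ and $\varphi$ linearly to $vl[[v]]\otimes_{\FF_p}\FFpb$.
\end{con}

For $p>2$ the next result is Abrashkin's \cite{Abr}; see also \cite[\S4]{BS}.

\begin{thm}\label{kummer}
There is an $\eta\in u^{e^*}l[[u]]^\times$ with the following property. If $h\in u^{-e^*}vl[[v]]$ and $w\in\Cf$ satisfy $w^p-w=h$, then
$$
g(w)-w\equiv\Psi(\eta h)(g)\bmod\fm\qquad\text{for all }g\in G_L.
$$
\end{thm}
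\begin{proof}
Write $\delta(x)=(\varphi(x)-x^p)/p$ on $\Ainf$. The reduction $\gamma$ of $\delta(E(u))$ modulo $p$ is a unit of $k[[u]]$. By the choice of $l$ there is an $\eta\in u^{e^*}l[[u]]^\times$ with $\gamma\eta^{p-1}=u^{ep}$.

Let $y\in vl[[v]]$. Put $F=E^{\mathrm{AH}}(\hat y)$, where $\hat y=\tilde y$ if $p>2$ and $\hat y=\tilde y-\varphi(\tilde y)$ if $p=2$. Since $\varphi(F)/F^p=\exp(-p\hat y)$,
$$
\delta(F)/F^p=-\sum_{j\geq1}(-p)^{j-1}\hat y^j/j!\equiv-y\bmod p.
$$
Indeed $p^{j-1}/j!$ is integral. For odd $p$ it is a unit only when $j=1$. For $p=2$ it is a unit exactly when $j$ is a power of $2$, and $\sum_{m\geq0}(y-y^2)^{2^m}=y$.

Let $a=F(\pi_L)$, and let $a^\flat\in1+\fm$ be a compatible system of $p$-power roots of $a$. The kernel of $\Ainf\to\O_{\mathbf{C}}$ is generated by $E=E(u)$, so
\begin{equation}\label{eq-F}
F=[a^\flat](1+Eb)\qquad\text{with }b\in\Ainf.
\end{equation}
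Under $\Ainf\to W(\overline{k})$ both $F$ and $[a^\flat]$ map to $1$, while $E$ maps to $E(0)\neq0$. So $b$ and $\delta(b)$ map to zero, and their reductions modulo $p$ lie in $\fm$. As $\varphi[a^\flat]=[a^\flat]^p$, we have $\delta(1+Eb)=(1+Eb)^p\,\delta(F)/F^p$. On the other hand
$$
\delta(1+Eb)\equiv\delta(E)b^p+E^p\delta(b)-\sum_{j=1}^{p-1}\frac1p\binom pj(Eb)^j\bmod p.
$$
Now reduce modulo $p$, keeping the same letters, and work modulo the ideal $J=u^{e^*}\fm$. This contains $u^{2e}\fm$, so the two expressions give $\gamma b^p-u^eb\equiv-y\bmod J$. Hence $w=-u^eb/\eta$ satisfies
$$
w^p-w\equiv y/\eta\bmod\fm.
$$
An exact root of $X^p-X=y/\eta$ differs from $w$ by an element of $\FF_p+\fm$. It therefore suffices to compute $g(w)-w$ for this $w$.

Equation \eqref{eq-F} reads $F=a^\flat(1-\eta w)$, with $\eta w\in\fm$. Apply $g\in G_L$. By \eqref{eq-gv}, $g(F)\equiv F$ and $g(\eta w)\equiv\eta g(w)$ modulo $J$. Also $g(a^\flat)/a^\flat\equiv1+c_a(g)(\epsilon-1)\bmod J$. Therefore
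$$
\eta\,(g(w)-w)\equiv c_a(g)(\epsilon-1)\bmod J.
$$
Thus $g(w)-w\equiv c_0\Psi(y)(g)\bmod\fm$, where $c_0\neq0$ is the residue of $(\epsilon-1)/\eta$.

By \eqref{eq-gv}, $g$ fixes $y/\eta$ modulo $\fm$, so $g(w)-w\in\FF_p+\fm$. Moreover $\Psi(v)\neq0$, since a unit congruent to $1+\pi_L$ modulo $\pi_L^2$ is not a $p$-th power. So $c_0\in\FF_p^\times$, and replacing $\eta$ by $c_0\eta$ finishes the proof.
\end{proof}

\begin{cor}\label{equiv}
Theorem~\ref{kummer} remains true after $\otimes_{\FF_p}\FFpb$, for the equation $\varphi(w)-w=h$. The map $h\mapsto\Psi(\eta h)$ is $\Gal(L/K)$-equivariant.
\end{cor}
\begin{proof}
The first statement follows by linearity. If $g_0\in G_{K_\infty}$ then $g_0(w)$ solves the equation for $g_0(h)$. Its cocycle is $g\mapsto\Psi(\eta h)(g_0^{-1}gg_0)$.
\end{proof}

\section{Explicit weights via Kummer theory}

\begin{defn}\label{subspace}
Let $\lambda$ be small and $s\in S_\lambda(\chi_1,\chi_2)$. For $i\in\Sigma$ put
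\begin{equation}\label{eq-m}
x_i(s)=\begin{cases}\min(d_i-1,\,s_i)&\text{if }t_i\geq r_i,\\ \min(d_i-1,\,s_i-r_i)&\text{if }t_i<r_i,\end{cases}
\qquad m_i(s)=(p^f-1)\bigl(e^*-x_i(s)\bigr)-\Omega_i(s-t).
\end{equation}
By Lemma~\ref{height}, $m_i(s)>0$ unless $\lambda$ is extremal and $s=R$. In that case put $\Psi_{\lambda,s}=H^1(G_L,\FFpb)$. In all other cases put
$$
U_s=\bigoplus_{i\in\Sigma}v^{m_i(s)}l[[u]]\otimes_{k,\tau_i}\FFpb,\qquad\Psi_{\lambda,s}=\Psi(U_s).
$$
Finally, $\Psi_\lambda(\chi_1,\chi_2)$ is the sum of the $\Psi_{\lambda,s}$ over $s\in S_\lambda(\chi_1,\chi_2)$.
\end{defn}

\begin{thm}\label{main}
Let $\lambda$ be small. Then $\rb=\sm{\chi_1}{c}{0}{\chi_2}$ has a crystalline lift of type $\lambda$ if and only if $S_\lambda(\chi_1,\chi_2)\neq\emptyset$ and $c|_{G_L}\in\Psi_\lambda(\chi_1,\chi_2)$.
\end{thm}

\section{Refined descriptions of \texorpdfstring{$\Psi_\lambda(\chi_1,\chi_2)$}{the subspace}}

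\begin{prop}\label{maximal}
If $S=S_\lambda(\chi_1,\chi_2)$ is non-empty, then some $s^{\max}\in S$ maximises every $\Omega_i(s)$ at once, and $\Psi_\lambda(\chi_1,\chi_2)=\Psi_{\lambda,s^{\max}}$.
\end{prop}
\begin{proof}
For $s\in S$ put $\sigma_i=\Omega_i(s)/(p^f-1)$. By \eqref{eq-Omega}, the class of $\sigma_i$ modulo $\ZZ$ is determined by $\chi_1|_{I_K}$, and conversely. Also $s_i=p\sigma_{i+1}-\sigma_i$. Since $s$ vanishes outside $\Sigma$, we have $p\sigma_{i+1}=q_i\sigma_{i^+}$ for $i\in\Sigma$.

Given $s,s'\in S$, put $\sigma_i''=\max(\sigma_i,\sigma_i')$ and $s_i''=p\sigma''_{i+1}-\sigma''_i$. We claim that $s''\in S$; only the inequalities need checking. Fix $i$, and suppose by symmetry that $\sigma''_i=\sigma_i$. If $\sigma''_{i+1}=\sigma_{i+1}$ then $s_i''=s_i$. Otherwise $s_i<s_i''\leq s_i'$. Then $i\in\Sigma$ and $s_i''-s_i$ is a multiple of $q_i$, so $s_i''\geq q_i\geq r_i$. This proves the claim, and so $s^{\max}$ exists.

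If $\lambda$ is extremal and $R\in S$, then $s^{\max}=R$ and we are done. Otherwise take $s\in S$ and $s'=s^{\max}$, and put $\Delta_i=\sigma'_i-\sigma_i\in\ZZ_{\geq0}$. For $i\in\Sigma$ we have $s_i'=s_i+q_i\Delta_{i^+}-\Delta_i$. If $\Delta_{i^+}=0$, then $s_i'=s_i-\Delta_i$ and $t_i'\geq t_i$. If $\Delta_{i^+}>0$, then $s_i'-r_i\geq s_i-\Delta_i$. In both cases $x_i(s')\geq x_i(s)-\Delta_i$. Hence
$$
m_i(s)-m_i(s')=(p^f-1)\bigl(2\Delta_i+x_i(s')-x_i(s)\bigr)\in(p^f-1)\ZZ_{\geq0},
$$
and so $U_s\subset U_{s'}$.
\end{proof}

\begin{cor}\label{serre}
If every $d_i$ is positive, then $\Psi(U_s)=\Psi_0(U_s)$ also when $p=2$. In particular, Theorem~\ref{main} extends the description of Serre weights in \cite{BS} to all primes, with the unmodified exponential.
\end{cor}
\begin{proof}
Write $x_i=x_i(s)$. We have $x_{i+1}\leq e-1$ and $s_i-x_i\leq n_i+1\leq p$. Thus
$$
pm_{i+1}(s)-m_i(s)=(p^f-1)(ep-px_{i+1}+x_i-s_i+t_i)\in(p^f-1)\ZZ_{\geq0}.
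$$
So $\varphi$ preserves $U_s$, and $1-\varphi$ is bijective on it.

Now let $\lambda$ be the type of a Serre weight. A pair $(J,x)$ as in \cite[\S5]{BS} gives $s\in S_\lambda(\chi_1,\chi_2)$, with $s_i=r_i+x_i$ for $i\in J$ and $s_i=x_i$ otherwise. It satisfies $x_i\leq x_i(s)$, and each $s$ arises with equality from $J=\{i:t_i<r_i\}$. The spaces of Laurent series in loc.\ cit.\ therefore have the same sum as the $u^{-e^*}U_s$. When $\lambda$ is extremal and $s=R$, both recipes allow every extension class.
\end{proof}

\section{Breuil--Kisin modules}\label{sec-BK}
In this section and the next two we allow any dimension $\nu$. A type $\lambda$ then consists of multisets $\lambda_\kappa$ of $\nu$ non-negative integers. We put $r_\kappa=\max\lambda_\kappa$ and keep the definitions of Section~\ref{sec-types}.

Let $\O$ be the ring of integers in a sufficiently large finite extension of $\QQ_p$, with uniformiser $\varpi$ and residue field $\FF$. We enlarge $\O$ whenever convenient, and denote reduction modulo $\varpi$ by a bar. We have $\mathfrak{S}:=W(k)[[u]]\otimes_{\ZZ_p}\O=\prod_i\O[[u]]$, with $\varphi(y)_i=y_{i+1}(u^p)$. Put $\pi_\kappa=\kappa(\pi)$ and
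$$
Q_i=\prod_{\kappa|i}(u-\pi_\kappa)^{r_\kappa},\qquad P_i=\prod_{\kappa|i,\ r_\kappa>0}(u-\pi_\kappa),\qquad H_i=Q_i/P_i.
$$
These have degrees $R_i$, $d_i$ and $n_i$. A prime on a series or a matrix denotes its derivative.

\begin{defn}
A matrix $C=(C_i)\in\Mat_\nu(\mathfrak{S})$ has \emph{type $\lambda$} if each $C_i^*:=Q_iC_i^{-1}$ has entries in $\O[[u]]$ and, for $\kappa|i$, the elementary divisors of $C_i$ over $\O[\frac1p][[u-\pi_\kappa]]$ have exponents $\lambda_\kappa$. It is \emph{normalised} if $C_i=1$ for $i\notin\Sigma$.

A \emph{connection} for $C$ is a tuple of matrices $B_i$ of meromorphic functions on the open unit disc, with at most simple poles at the zeros of the $\varphi^m(E)_i$ for $m\geq0$ and no other poles, such that
\begin{equation}\label{eq-conn}
B_iC_i+C_i'=pu^{p-1}C_iB_{i+1}(u^p).
\end{equation}
\end{defn}

Let $\fM$ be the free $\mathfrak{S}$-module with basis $\beta$ and Frobenius $\varphi(\beta)=\beta C$. Put $T(C)=(\fM\otimes_{W(k)[[u]]}W(\Cf))^{\varphi=1}$. This is a free $\O$-module of rank $\nu$ with an action of $G_{K_\infty}$. The existence of a connection does not depend on $\beta$. Any bases $\beta_i$ of the $\fM_i$ for $i\in\Sigma$ extend to a basis with normalised matrix, by setting $\beta_i=\varphi(\beta_{i+1})$ for $i\notin\Sigma$. In particular, normalised bases of $\overline{\fM}$ lift to normalised bases of $\fM$.

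\begin{thm}[Kisin]\label{kisin}
The functor $\fM\mapsto T(C)$ is fully faithful. Furthermore:
\begin{enumerate}
\item If $r\colon G_K\to\GL_\nu(\O)$ is crystalline of type $\lambda$, then $r^\vee|_{G_{K_\infty}}\cong T(C)$ for some $C$ of type $\lambda$ with a connection, and $D_{\mathrm{cris}}(r^\vee)\cong(\fM/u\fM)[\frac1p]$ as $\varphi$-modules.
\item If $C$ has type $\lambda$ and has a connection, then $T(C)[\frac1p]$ extends uniquely to a crystalline representation of $G_K$, whose dual has type $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S\S1.2, 1.3 and 2.1]{Kis}, and \cite[\S\S3--4]{GLS14} for coefficients. Kisin's operator $N_\nabla$ is $-u\prod_{m\geq0}\varphi^m(E/E(0))\cdot(\frac{d}{du}+B)$. The crystalline case is that in which it vanishes modulo $u$.
\end{proof}

Put $\xi=u\varphi^{-1}([\epsilon]-1)\in\Ainf$. Its reduction has valuation $1+\frac e{p-1}$. The following is well known (compare \cite[\S7]{BS}). We recall the prismatic proof, which needs no condition on $p$ or $\pi$.

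\begin{prop}\label{div}
In Theorem~\ref{kisin}(1), the $G_K$-action on $r^\vee\otimes W(\Cf)=\fM\otimes W(\Cf)$ satisfies $(g-1)\fM\subset\fM\otimes\xi\Ainf$ for all $g\in G_K$.
\end{prop}
\begin{proof}
By \cite[Theorem 5.6]{BhS}, every lattice in a crystalline representation is the \'etale realisation of a prismatic $F$-crystal on $\O_K$. For $r^\vee$, its value on $(W(k)[[u]],E)$ is $\fM$, and the Galois action comes from the action on $(\Ainf,E)$. The ideal $(\xi)$ is $\varphi$-stable, $p$ and $E$ are non-zero-divisors modulo $\xi$, and $\Ainf/(\xi,E)=\O_{\mathbf{C}}/\pi(\epsilon_1-1)$. So $(\Ainf/\xi,E)$ is a bounded prism. Since $g(u)-u\in(\xi)$, the inclusion $W(k)[[u]]\to\Ainf$ and its composite with $g$ agree modulo $\xi$. The crystal property gives the result.
\end{proof}

\section{Constructing Galois actions}
In this section and the next, $\lambda$ is bounded.

\begin{defn}
A matrix $C$ of type $\lambda$ is \emph{degenerate} if $\lambda$ is extremal and $\Cb^*_{f-1}(0)\cdots\Cb^*_0(0)$ is not nilpotent. This depends only on $\Cb$, because $\Cb_i^*=u^{R_i}\Cb_i^{-1}$.
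\end{defn}

Choose $D\in\GL_\nu(\Cf\otimes_{\FF_p}\FF)$ with $D=\Cb\varphi(D)$, so that $\beta D$ is a basis of $T(C)\otimes\FF$. Write $D_i$ for its component over $\Cf\otimes_{k,\tau_i}\FF$. We extend $\val$ to such matrices by taking the minimum over all entries and all coordinates in an $\FF_p$-basis of $\FF$.

\begin{lem}\label{valD}
We have $\val(D^{-1})\geq0$. If $C$ is non-degenerate and $i\in\Sigma$, then $\val(D_i)>-1-\frac e{p-1}$.
\end{lem}
\begin{proof}
The first claim follows from $\varphi(D^{-1})=D^{-1}\Cb$. From $\varphi(D)=\Cb^{-1}D$ we get $p\val(D_{j+1})\geq\val(D_j)-R_j$, and hence $(p^f-1)\val(D_i)\geq-\Omega_i(R)$. By Lemma~\ref{height} we are done unless $\lambda$ is extremal. In that case $D^\circ=u^{1+e/(p-1)}D$ is integral and $\varphi(D^\circ)=\Cb^*D^\circ$. Non-degeneracy gives $\varphi^{\nu f}(D^\circ)\equiv0\bmod u$, so $\val(D^\circ)>0$.
\end{proof}

\begin{thm}\label{galois}
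Let $C$ be non-degenerate of type $\lambda$, with a connection. Then $T(C)$ is $G_K$-stable in $T(C)[\frac1p]$. For $i\in\Sigma$, the matrix of $g\in G_K$ on the basis $\beta D$ of $T(C)\otimes\FF$ is congruent to $D_i^{-1}g(D_i)$ modulo $\fm$.
\end{thm}
\begin{proof}
Write $g(\beta)=\beta X$. As $g$ commutes with $\varphi$, we have $Xg(C)=C\varphi(X)$. By full faithfulness, the module attached to any $G_K$-stable lattice agrees with $\fM$ after inverting $p$. So by Proposition~\ref{div} there is a least $a\geq0$ with $Z:=\varpi^a(X-1)\in\xi\Mat_\nu(\Ainf\otimes\O)$. Put $Z_0=D^{-1}\overline{Z}g(D)$. By Lemma~\ref{valD}, its $i$-th component vanishes modulo $\fm$.

Suppose $a>0$. Then $\overline{Z}$ is non-zero by minimality, and it is the reduction of $\varpi^aX$. So $\overline{Z}g(\Cb)=\Cb\varphi(\overline{Z})$, which says that $\varphi(Z_0)=Z_0$. Thus $Z_0$ has entries in $\FF$ and must be zero, a contradiction.

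Hence $a=0$, and $T(C)$ is stable. The matrix of $g$ on $\beta D$ is $D^{-1}\overline{X}g(D)=D^{-1}g(D)+Z_0$.
\end{proof}

\section{Constructing crystalline lifts}

\begin{defn}
A matrix $\Lambda$ of type $\lambda$ is \emph{naive} if $\Lambda_i'\Lambda_i^*\equiv0\bmod H_i$ for every $i$. We use the same word for a single component $\Lambda_i$.
\end{defn}

\begin{thm}\label{lifting}
Among normalised non-degenerate matrices of a bounded type $\lambda$, those with a connection and those which are naive have the same set of reductions modulo $\varpi$.
\end{thm}

Combining this with Theorems~\ref{kisin} and~\ref{galois} gives a criterion in any dimension.

\begin{cor}\label{anydim}
Let $\lambda$ be bounded and not extremal, and let $i\in\Sigma$. Then $\rb\colon G_K\to\GL_\nu(\FFpb)$ has a crystalline lift of type $\lambda$ if and only if $\rb^\vee$ is isomorphic to $g\mapsto D_i^{-1}g(D_i)\bmod\fm$, where $D$ is invertible and $D=\Lb\varphi(D)$ for a normalised naive $\Lambda$ of type $\lambda$.
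\end{cor}

For the proof of the theorem, let $\mathcal{B}_\rho$ be the Banach algebra of series $y=\sum y_au^a$ over $\O[\frac1p]$ with $\|y\|_\rho=\sup|y_a|\rho^a$ finite. Matrices and tuples carry the maximum norm. For $i\in\Sigma$ put $\rho_i=|\pi|^{1/q_i}>|\pi|$. Each $y\in\mathcal{B}_{\rho_i}$ is uniquely $H_i\quo(y)+\rmd(y)$ with $\deg\rmd(y)<n_i$. Since the roots of $H_i$ have absolute value $|\pi|$, the coefficients of $u^j$ satisfy
\begin{equation}\label{eq-division}
|\quo(u^a)_j|\leq|\pi|^{a-n_i-j}\quad(j\leq a-n_i),\qquad|\rmd(u^a)_j|\leq|\pi|^{a-j}.
\end{equation}
In particular $\|\quo(y)\|_{\rho_i}\leq\rho_i^{-n_i}\|y\|_{\rho_i}$, and $\quo$ preserves $\O[[u]]$.

Let $\mathcal{N}=\prod_{i\in\Sigma}\Mat_\nu(\mathcal{B}_{\rho_i})$. For $N\in\mathcal{N}$ define
$$
A_i(N)=q_iu^{q_i-1}\frac{N_{i^+}(u^{q_i})}{P_{i^+}(u^{q_i})}.
$$
Since $\|1/P_{i^+}\|_{|\pi|}=|\pi|^{-d_{i^+}}$ and $d_{i^+}\leq e$, we have
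\begin{equation}\label{eq-A}
\|A_i(N)\|_{\rho_i}\leq|q_i|\,|\pi|^{-d_{i^+}}\rho_i^{q_i-1}\|N_{i^+}\|_{|\pi|}\leq|q_i/p|\,\rho_i^{q_i-1}\|N\|.
\end{equation}

\begin{lem}\label{solveN}
For $C$ normalised and non-degenerate of type $\lambda$, there is a unique $N=N(C)\in\mathcal{N}$ with
$$
N_i=\quo\bigl((C_iA_i(N)-C_i')C_i^*\bigr)\qquad(i\in\Sigma).
$$
It satisfies $\|N(C)\|\leq1$ and $\|N(C)-N(\tilde C)\|\leq\max(\|C-\tilde C\|_1,\|C^*-\tilde C^*\|_1)$.
\end{lem}
\begin{proof}
Define a linear operator on $\mathcal{N}$ by $\mathcal{T}_C(N)_i=\quo(C_iA_i(N)C_i^*)$. By \eqref{eq-A},
\begin{equation}\label{eq-T}
\|\mathcal{T}_C(N)_i\|_{\rho_i}\leq\theta_i\|N_{i^+}\|_{|\pi|},\qquad\theta_i=|q_i|\,|\pi|^{-d_{i^+}}\rho_i^{q_i-1-n_i}\leq1.
\end{equation}
We claim that some power of $\mathcal{T}_C$ has norm $<1$. If $\lambda$ is not extremal, then some $\theta_i<1$ and the claim is clear.

Suppose $\lambda$ is extremal. Put $\varepsilon=|\pi|^{1-1/p}$ and let $\|N\|\leq1$. By \eqref{eq-division} and \eqref{eq-A}, the constant term of $\mathcal{T}_C(N)_i$ is within $\varepsilon$ of
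$$
\frac{p}{P_{i+1}(0)}\,C_i(0)N_{i+1}(0)C_i^*(0).
$$
By non-degeneracy, the constant terms of $\mathcal{T}_C^{\nu f}(N)$ have norm at most $\varepsilon'=\max(\varepsilon,|\varpi|)<1$. The non-constant terms have $\|\cdot\|_{|\pi|}\leq\varepsilon$. So \eqref{eq-T} gives $\|\mathcal{T}_C^{\nu f+1}\|\leq\varepsilon'$, proving the claim.

Thus $1-\mathcal{T}_C$ has inverse $\sum_m\mathcal{T}_C^m$, of norm at most $1$. Our equation is $(1-\mathcal{T}_C)N=-\quo(C'C^*)$, and its right side has entries in $\O[[u]]$. This gives existence, uniqueness and the first bound. The second bound follows on subtracting the equations for $C$ and $\tilde C$.
\end{proof}

\begin{lem}\label{criterion}
Such a $C$ has a connection if and only if, with $A_i=A_i(N(C))$,
\begin{equation}\label{eq-mono}
(C_iA_i-C_i')C_i^*\equiv0\bmod H_i\qquad(i\in\Sigma).
\end{equation}
\end{lem}
\begin{proof}
For $i\notin\Sigma$, equation \eqref{eq-conn} says $B_i=pu^{p-1}B_{i+1}(u^p)$. Eliminate these $B_i$, and put $N_i=P_iB_i$ for $i\in\Sigma$. Then \eqref{eq-conn} becomes
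\begin{equation}\label{eq-HN}
H_iN_i=(C_iA_i(N)-C_i')C_i^*.
\end{equation}
Let $B$ be a connection. Each $B_i$ is holomorphic on $|u|<|\pi|$, so the right side of \eqref{eq-HN} is holomorphic on $|u|<\rho_i$. The poles of $B_i$ in that disc are thus roots of $P_i$. They are simple, so $N_i$ is holomorphic there and has entries in $\mathcal{B}_{|\pi|}$. Now \eqref{eq-A} and \eqref{eq-HN} show that $N\in\mathcal{N}$. So $N=N(C)$ and \eqref{eq-mono} holds.

Conversely, \eqref{eq-mono} gives \eqref{eq-HN} for $N=N(C)$. This gives a solution of \eqref{eq-conn} on a disc of radius slightly larger than $|\pi|$, whose only poles are simple ones at roots of the $P_i$. The $C_i$ are invertible where $|u|>|\pi|$. So \eqref{eq-conn} continues the solution from any such radius $\rho$ to $\rho^{1/p}$, and hence to the open unit disc. The new poles of $B_i$ are simple, and lie at $p$-th roots of the poles of $B_{i+1}$.
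\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
For $Y\in\prod_{i\in\Sigma}\Mat_\nu(\O[[u]])$ and $N\in\mathcal{N}$ put $I(Y,N)_i=\int_0^u\rmd(Y_iA_i(N))$. We first show that
\begin{equation}\label{eq-I}
\|I(Y,N)\|_1\leq|\pi|\,\|Y\|_1\,\|N\|.
\end{equation}
Write $b=|q_i/p|\,\|Y\|_1\|N\|$. The coefficient of $u^a$ in $Y_iA_i(N)$ vanishes for $a<q_i-1$. For $a\geq q_i-1$ it has norm at most $b\rho_i^{q_i-1-a}$, by \eqref{eq-A}. So by \eqref{eq-division} the coefficient of $u^j$ in the remainder has norm at most $b|\pi|^{q_i-1-j}$. Here $j+1\leq n_i\leq q_i-1$. Hence $q_i-1-j\geq1$ and $|j+1|\geq|q_i/p|$, which gives \eqref{eq-I}.

Suppose that $C_i=\Lambda_iY_i$ for $i\in\Sigma$, and that $Y=1+I(Y,N(C))$. By \eqref{eq-I} we have $Y\equiv1\bmod\varpi$, so $C$ and $\Lambda$ have the same type and the same reduction. Also $Y_i'\equiv Y_iA_i\bmod H_i$, where $A_i=A_i(N(C))$. Therefore
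$$
(C_iA_i-C_i')C_i^*=\Lambda_i(Y_iA_i-Y_i')Y_i^{-1}\Lambda_i^*-\Lambda_i'\Lambda_i^*\equiv-\Lambda_i'\Lambda_i^*\bmod H_i.
$$
By Lemma~\ref{criterion}, $C$ has a connection if and only if $\Lambda$ is naive.

It remains to find $Y$ when one of $C$ and $\Lambda$ is given. Consider the maps $Y\mapsto1+I(Y,N(C))$ and $Y\mapsto1+I(Y,N(\Lambda Y))$ on the complete space $\{\|Y-1\|_1\leq|\pi|\}$. By \eqref{eq-I} and Lemma~\ref{solveN}, each preserves this space and contracts distances by a factor $|\pi|$. So each has a fixed point.
\end{proof}

\section{Reductions of naive matrices}
From now on $\nu=2$. Let $\Bbbk$ be a field and let $\Lambda\in\Mat_2(\Bbbk[[z]])$ have non-zero determinant. Write $\mu_-\leq\mu_+$ for the least and greatest $z$-adic valuations of $\Lambda x$, as $x$ runs over the non-zero \emph{constant} vectors. These do not change when $\Bbbk$ is enlarged.

\begin{lem}\label{const}
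Suppose that $\det\Lambda$ has valuation $n+d$, with $d\geq1$, and that $z^d\Lambda'\Lambda^{-1}$ is integral. If $\Bbbk$ has characteristic $0$ or $>n$, then $\mu_-+\mu_+\geq n+1$.
\end{lem}
\begin{proof}
We may multiply on the left by $\GL_2(\Bbbk[[z]])$ and on the right by $\GL_2(\Bbbk)$. So assume $\Lambda=z^j\sm1y0{z^{n+d-2j}}$, where $j=\mu_-$ and $y(0)=0$. If $2j>n$ we are done. Otherwise, the upper right entry of $z^d\Lambda'\Lambda^{-1}$ is $y'z^{2j-n}$, so $z^{n-2j}$ divides $y'$. By the hypothesis on the characteristic, $z^{n-2j+1}$ divides $y$. So the second column has valuation at least $n+1-j$.
\end{proof}

Fix $i\in\Sigma$ and drop it from the notation. In the rest of this section $\kappa$ runs over the $d$ embeddings above $i$ with $r_\kappa>0$. A matrix of type $\lambda$ is naive exactly when $\Lambda'\Lambda^{-1}$ has simple poles. This holds if and only if there are non-zero constant vectors $x_\kappa$ with
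\begin{equation}\label{eq-lines}
\Lambda x_\kappa\equiv0\bmod(u-\pi_\kappa)^{r_\kappa}\qquad\text{for all }\kappa.
\end{equation}
One direction is Lemma~\ref{const}, with $z=u-\pi_\kappa$ and $d=1$. For the other, \eqref{eq-lines} gives $\Lambda=X\operatorname{diag}(1,z^{r_\kappa})X_0$ near $\pi_\kappa$, with $X$ invertible and $X_0$ constant.

\begin{prop}\label{model}
Let $\lambda$ be small. Then $\Lb\in\Mat_2(\FF[[u]])$ is the reduction of a naive matrix, over some finite extension of $\O$, if and only if
\begin{equation}\label{eq-model}
\val(\det\Lb)=R,\qquad\mu_-+\mu_+\geq n+1,\qquad\mu_+\geq r.
\end{equation}
\end{prop}
For $n\leq p-1$ this is an explicit form of the cycle identity of \cite{Bar} and \cite[Theorem 1.3]{PY}.
\begin{proof}
Let $\Lambda$ be naive. Scale the $x_\kappa$ to be primitive and reduce \eqref{eq-lines}; this gives $\mu_+\geq r$. If $r=n+1$, the middle inequality follows. Otherwise $n\leq p-1$, and it follows from Lemma~\ref{const}, because $P\Lambda'\Lambda^{-1}=\Lambda'\Lambda^*/H$ is integral.

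For the converse, put $j_0=\min(\lfloor n/2\rfloor,n+1-r)$. For $0\leq j\leq j_0$ let $\mathcal{S}_j$ be the set of matrices
$$
Z\operatorname{diag}(u^j,u^{n+1-j})X_0,\qquad Z\text{ integral},\quad\val(\det Z)=d-1,\quad X_0\in\GL_2(\FFpb).
$$
A matrix with determinant of valuation $R$ lies in $\mathcal{S}_j$ exactly when $\mu_-\geq j$ and $\mu_+\geq n+1-j$.

We claim that any $\Lb$ satisfying \eqref{eq-model} lies in $\mathcal{S}_j$ for $j=\min(\mu_-,j_0)$. This is clear if $j=\mu_-$ or $j=n+1-r$, which covers the case $d=1$. Otherwise $d\geq2$ and $j=\lfloor n/2\rfloor<\mu_-$, and we need $\mu_+\geq\lceil n/2\rceil+1$. This holds if $\mu_+>\mu_-$. If $\mu_+=\mu_-$, then $u^{-\mu_+}\Lb$ is invertible, so $2\mu_+=n+d\geq n+2$. The claim follows. It remains to lift every element of every $\mathcal{S}_j$.

Let $\mathcal{G}$ be the projective $\O$-scheme of $\O[u]$-module quotients of $(\O[u]/P^R)^2$ which are locally free of rank $R$ over the base. Let $\mathcal{L}$ be the determinant of the universal quotient. The group $\operatorname{SL}_2$ acts on both. A matrix defines a point of $\mathcal{G}$ through the quotient by its row module. In this way $\mathcal{S}_j$ is the image of a tower of $d$ projective lines, one for $X_0$ and $d-1$ for $Z$. So it is a closed irreducible subset of the geometric special fibre, of dimension at most $d$.

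Embed $(\mathbb{P}^1)^d$ in the generic fibre by sending $(x_\kappa)$ to the module of rows $y$ with $yx_\kappa\equiv0\bmod(u-\pi_\kappa)^{r_\kappa}$ for all $\kappa$. Then $\mathcal{L}$ restricts to $\O((r_\kappa)_\kappa)$. Let $M$ be the closure, which is flat over $\O$, and let $\overline{M}$ be its geometric special fibre. Each closed point of $\overline{M}$ lifts to an $\O$-point after enlarging $\O$. The corresponding submodule of $\O[[u]]^2$ has $\O$-free quotient, so it is free, and any basis of its reduction lifts. By \eqref{eq-lines}, the closed points of $\overline{M}$ are therefore exactly the row modules of those $\Lb$ which have a naive lift. By the first part of the proof $\overline{M}\subset\bigcup_j\mathcal{S}_j$. Since $\overline{M}$ has pure dimension $d$, it is a union of some of the $\mathcal{S}_j$.

Fix one embedding $\kappa_1$. Define $M_j\subset\mathcal{G}$ in the same way from the gaps $n+1-2j$ at $\kappa_1$ and $1$ at the other $\kappa$, multiplying all the modules by $(u-\pi_{\kappa_1})^j$. Reducing \eqref{eq-lines} shows that $\overline{M}_j\subset\mathcal{S}_j$. Equality holds as sets, by dimension. So there is an identity of cycles
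$$
[\overline{M}]=\sum_{j=0}^{j_0}c_j[\overline{M}_j],\qquad c_j\in\QQ_{\geq0},
$$
with $c_j=0$ whenever $\mathcal{S}_j\not\subset\overline{M}$.

Let $\mathbb{G}_m\subset\operatorname{SL}_2$ be the diagonal torus. To an invariant $d$-cycle in a fibre of $\mathcal{G}$ attach the equivariant integral of $\exp(c_1(\mathcal{L}))$ over it, which lies in $\QQ[[z]]$. Its coefficients are ordinary intersection numbers on the associated bundles over projective spaces \cite{EG}. So it is additive in the cycle and constant in flat families. For $(\mathbb{P}^1,\O(a))$ it equals $\sinh(az)/z$. Computing on generic fibres and dividing by $(\sinh(z)/z)^d$, we obtain
$$
\prod_\kappa\frac{\sinh(r_\kappa z)}{\sinh z}=\sum_jc_j\frac{\sinh((n+1-2j)z)}{\sinh z}.
$$
Thus $c_j$ is the multiplicity of $\operatorname{Sym}^{n-2j}$ in the representation $\bigotimes_\kappa\operatorname{Sym}^{r_\kappa-1}$ of $\operatorname{SL}_2(\mathbb{C})$. By the Clebsch--Gordan rule this is positive for $0\leq j\leq j_0$. So every $\mathcal{S}_j$ lies in $\overline{M}$.
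\end{proof}

\begin{cor}\label{triangular}
Let $s,t\geq0$ with $s+t=R$, and let $a,b\in\FF^\times$. Then $\sm{au^t}y0{bu^s}$ satisfies \eqref{eq-model} if and only if $\max(s,t)\geq r$ and $y\in\FF u^t+u^{s-x}\FF[[u]]$, with $x$ as in \eqref{eq-m}.
\end{cor}
\begin{proof}
A constant column operation removes the $u^t$ term of $y$. After it, $\{\mu_-,\mu_+\}=\{t,\mu\}$ with $\mu=\min(s,\val y)$. So \eqref{eq-model} says that $\mu\geq s-d+1$ and $\max(t,\mu)\geq r$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}
Let $\lambda$ be small. Two lemmas deal with the degenerate situation.

\begin{lem}\label{ordinary}
If the matrix $C$ attached to a two-dimensional crystalline $r$ is degenerate, then $r$ has an unramified quotient of rank one.
\end{lem}
\begin{proof}
Up to a unit, $C_i^*$ is the adjugate of $C_i$. So $\Cb_0(0)\cdots\Cb_{f-1}(0)$ is not nilpotent, though it is singular. By Theorem~\ref{kisin}, the slope zero part of $D_{\mathrm{cris}}(r^\vee)$ has rank one. The jumps of the filtration are non-negative, so weak admissibility forces them to vanish on this part. It is thus weakly admissible, and defines an unramified subrepresentation of $r^\vee$.
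\end{proof}

\begin{lem}\label{steinberg}
If $\lambda$ is extremal and $R\in S_\lambda(\chi_1,\chi_2)$, then every $\sm{\chi_1}c0{\chi_2}$ has a crystalline lift of type $\lambda$.
\end{lem}
\begin{proof}
We use the argument of \cite[Lemma 9.4]{GLS14}. After an unramified twist, $\chi_2=1$. Lift $\chi_1$ to a crystalline character $\tilde\chi$ with weights $r_\kappa$. These are all positive and not all equal to $1$. So $H^1_f(G_K,\tilde\chi[\frac1p])$ and $H^1(G_K,\tilde\chi[\frac1p])$ both have dimension $[K:\QQ_p]$, and it suffices to lift $c$ to $H^1(G_K,\O(\tilde\chi))$. If $\chi_1\neq\overline{\chi}_{\mathrm{cyc}}$ there is no obstruction, as $H^2$ vanishes.

Otherwise write $\tilde\chi/\chi_{\mathrm{cyc}}\equiv1+\varpi^a\psi\bmod\varpi^{a+1}$, with $0\neq\psi\in H^1(G_K,\FF)$. Then $H^2(G_K,\O(\tilde\chi))\cong\O/\varpi^a$, so the classes which lift form a hyperplane. Consider the connecting maps $H^1(G_K,\O/\varpi^a(1))\to H^2(G_K,\FF(1))$ for $\tilde\chi$ and for $\chi_{\mathrm{cyc}}$. They differ by cup product with $\psi$, and the second vanishes by Kummer theory. So the hyperplane is $\psi^\perp$.

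Twist $\tilde\chi$ so that $\tilde\chi/\chi_{\mathrm{cyc}}$ kills a uniformiser under class field theory; then $\psi$ is ramified. Enlarge $\O$ so that $a\geq2$, and let $\psi_0\in H^1(G_K,\FF)$ be unramified and non-zero. Further unramified twists replace $\psi$ by $\psi_0$, or by $\psi+b\psi_0$ for any $b\in\FF$. One of these is orthogonal to $c$.
\end{proof}

Next we make the computation of \cite[\S\S7--8]{BS} in our setting. Consider a normalised
\begin{equation}\label{eq-shape}
\Cb_i=\begin{pmatrix}a_iu^{t_i}&y_i\\0&b_iu^{s_i}\end{pmatrix},\qquad a_i,b_i\in\FF^\times.
\end{equation}
Choose $\tilde a,\tilde b\in(\overline{k}\otimes\FF)^\times$ with $\tilde a=a\varphi(\tilde a)$ and $\tilde b=b\varphi(\tilde b)$. Put $z_1=\tilde b\,(v^{-\Omega_i(s)})_i$ and $z_2=\tilde a\,(v^{-\Omega_i(t)})_i$. Then $D=\Cb\varphi(D)$ holds for
\begin{equation}\label{eq-D}
D=\begin{pmatrix}z_2&z_2w\\0&z_1\end{pmatrix},\qquad\text{where}\quad\varphi(w)-w=h:=-\frac{z_1}{z_2}\bigl(b_i^{-1}u^{-s_i}y_i\bigr)_i.
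\end{equation}
The group $G_{K_\infty}$ acts on $z_1$ and $z_2$ by the inverses of characters $\chi_1,\chi_2$ of $G_K$. These are unramified twists of $\omega^s$ and $\omega^t$, and all twists occur as $a$ and $b$ vary. Since $\chi_1$ and $\chi_2$ are trivial on $G_L$, we have $\tilde a,\tilde b\in l\otimes\FF$.

\begin{lem}\label{cocycle}
Let $s\in S_\lambda(\chi_1,\chi_2)$, with $s\neq0,R$ if $\lambda$ is extremal. Suppose that $y_i\in u^{s_i-x_i(s)}\FF[[u]]$ for $i\in\Sigma$. Then $\Cb$ has a normalised lift $C$ of type $\lambda$ with a connection. For any such lift, $G_L$ acts on $T(C)\otimes\FF$ by $\sm1{\Psi(\eta h)}01$. As $y$ and $\FF$ vary, $\Psi(\eta h)$ runs over the $\chi_2/\chi_1$-eigenspace of $\Gal(L/K)$ in $\Psi_{\lambda,s}$.
\end{lem}
\begin{proof}
The hypothesis on $s$ says that $\Cb$ is non-degenerate. So the lift exists by Corollary~\ref{triangular}, Proposition~\ref{model} and Theorem~\ref{lifting}. We have
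$$
h\in\eta^{-1}U_s=\frac{z_1}{z_2}\bigoplus_{i\in\Sigma}u^{-x_i(s)}l[[u]]\otimes_{k,\tau_i}\FFpb .
$$
So $\val(h)>-e^*$, and hence $\val(w)>-e^*$. For $g\in G_L$ we have $g(z_j)/z_j\equiv1\bmod u^{e^*}$ by \eqref{eq-gv}. Thus $D^{-1}g(D)\equiv\sm1{g(w)-w}01\bmod\fm$. Theorem~\ref{galois} and Corollary~\ref{equiv} now give the action.

The $\chi_2/\chi_1$-eigenspace of $\eta^{-1}U_s$ is obtained by replacing $l$ with $k$ in the display. So it consists exactly of the elements $h$ in \eqref{eq-D}. The last claim follows from Corollary~\ref{equiv}, as $\Gal(L/K)$ has order prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Restriction identifies $H^1(G_K,\chi_1/\chi_2)$ with the $\chi_2/\chi_1$-eigenspace of $H^1(G_L,\FFpb)$. Write $S=S_\lambda(\chi_1,\chi_2)$.

Suppose $\rb$ has a crystalline lift of type $\lambda$, with module $\fM$. The line $\chi_2^{-1}\subset\rb^\vee$ determines a saturated $\varphi$-stable submodule of $\overline{\fM}$ of rank one. So there is a normalised basis in which $\Cb$ has the form \eqref{eq-shape}, with $\chi_1|_{I_K}=\omega^s$ and $\chi_2|_{I_K}=\omega^t$.

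Assume first that $C$ is non-degenerate. By Theorem~\ref{lifting}, Proposition~\ref{model} and Corollary~\ref{triangular}, we have $s\in S$ and $y_i\in\FF u^{t_i}+u^{s_i-x_i(s)}\FF[[u]]$. Replace $\beta_i$ by $\beta_i\sm1{\gamma_i}01$ for $i\in\Sigma$, with $\gamma_i\in\FF$, and renormalise. This adds $\gamma_{i^+}a_iu^{t_i}-\gamma_ib_iu^{s_i}$ to $y_i$. So we can arrange that $y_i\in u^{s_i-x_i(s)}\FF[[u]]$, and Lemma~\ref{cocycle} gives $c|_{G_L}\in\Psi_{\lambda,s}$.

If $C$ is degenerate, then $\lambda$ is extremal and $s$ is $0$ or $R$. In particular $s\in S$. If $\chi_2$ is unramified, then $R\in S$ and there is no condition on $c$. Otherwise Lemma~\ref{ordinary} shows that $\rb$ splits.

Conversely, suppose $S\neq\emptyset$ and $c|_{G_L}\in\Psi_\lambda(\chi_1,\chi_2)$. By Proposition~\ref{maximal}, $c|_{G_L}\in\Psi_{\lambda,s}$ for a single $s\in S$. If $\lambda$ is extremal and $s=R$, apply Lemma~\ref{steinberg}. If $s=0$, then $\eta^{-1}U_s\subset\fm\otimes\FFpb$, so $\Psi_{\lambda,s}=0$ by Theorem~\ref{kummer}. Then $\rb$ splits and lifts to a sum of two characters. In the remaining cases Lemma~\ref{cocycle} provides a $C$ for which $T(C)^\vee$ is a crystalline lift of $\rb$ of type $\lambda$.
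\end{proof}

\begin{proof}[Proof of Theorem~\ref{ss}]
Part (1) is the case $c=0$ of Theorem~\ref{main}. For (2), recall that $\rb$ is induced from a character of the unramified quadratic extension of $K$. Write its restriction to inertia as $\prod_j(\omega'_j)^{s^0_j}$. The computation of $z_1$ above, made over that extension, shows that the \'etale $\varphi$-module of $\rb^\vee|_{G_{K_\infty}}$ has the form
$$
\mathcal{M}_i=\FF((u))e_i\oplus\FF((u))e_{i+f},\qquad\varphi(e_{j+1})=a_ju^{s_j^0}e_j\quad(j\in\ZZ/2f).
$$
Here $a_j\in\FF^\times$, and we may take $a_j=1$ when $j\bmod f\notin\Sigma$.

Suppose that $s^0$ satisfies the conditions of (2). The $e_j$ then give a normalised $\Cb$ whose components are monomial matrices satisfying \eqref{eq-model}. The product of the $\Cb_i^*(0)$ is antidiagonal and singular, so $\Cb$ is non-degenerate. Proposition~\ref{model} and Theorems~\ref{lifting} and~\ref{galois} give a crystalline representation of type $\lambda$ whose reduction agrees with $\rb$ on $G_{K_\infty}$. Both are irreducible, hence tame, so they agree on $G_K$.

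Conversely, suppose $\rb$ has a lift of type $\lambda$, with $\overline{\fM}\subset\mathcal{M}$. Let $\sigma^0_j\in\QQ$ solve $p\sigma^0_{j+1}-\sigma^0_j=s^0_j$. Irreducibility means that $\sigma^0_j-\sigma^0_{j+f}\notin\ZZ$. Put
$$
\operatorname{ord}(y_1e_i+y_2e_{i+f})=\min(\val y_1+\sigma_i^0,\ \val y_2+\sigma^0_{i+f}).
$$
For a non-zero element the minimum is attained at a unique $j\in\{i,i+f\}$, which we call its \emph{class}. The map $\varphi$ multiplies $\operatorname{ord}$ by $p$ and lowers the class by one.

Choose $\beta_j\in\overline{\fM}$ of class $j$ with $\sigma_j=\operatorname{ord}(\beta_j)$ minimal. By successive approximation, $\beta_i,\beta_{i+f}$ is a basis of $\overline{\fM}_i$. By minimality, the integers $s_j=p\sigma_{j+1}-\sigma_j$ are non-negative. They give the same inertial character as $s^0$, since $\sigma_j\equiv\sigma_j^0\bmod\ZZ$. In these bases the matrix of $\varphi$ has diagonal entries of valuations $s_i$ and $s_{i+f}$, and the product of its other two entries has valuation greater than $s_i+s_{i+f}$. Taking determinants gives $s_i+s_{i+f}=R_i$.

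Let $i\in\Sigma$. The lift is non-degenerate by Lemma~\ref{ordinary}, so \eqref{eq-model} holds in a normalised basis. Thus there is a primitive $m\in\overline{\fM}_{i^+}$ with $\varphi^{g_i}(m)\in u^{r_i}\overline{\fM}_i$. Since $q_i\geq r_i$, we may change $m$ modulo $u$ and assume that it is a constant combination of the $\beta_j$. Then for some $j\in\{i,i+f\}$ it has class $j+g_i$ and $\operatorname{ord}(m)=\sigma_{j+g_i}$. The element $u^{-r_i}\varphi^{g_i}(m)\in\overline{\fM}_i$ has class $j$, so $r_i\leq q_i\sigma_{j+g_i}-\sigma_j=s_j$.
\end{proof}

\section{Optimality of the bounds}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $f\geq3$ and $e=p(p+1)$, and let $K=W(k)[\frac1p](\pi)$ with $\pi^e=p$. The embeddings $\kappa|0$ send $\pi$ to $\zeta\pi_0$, where $\pi_0$ is fixed and $\zeta\in\mu_e$. Let $\zeta_0$ be a primitive $(p+1)$-th root of unity. Let $\lambda_1$ have gap $2$ at $\zeta\in(\mu_p\setminus\{1\})\cup\{\zeta_0\}$, let $\lambda_2$ have gap $2$ at $\zeta\in\mu_p$, and let all other gaps be zero. For both types $\Sigma=\{0\}$, $n_0=p$ and $q:=q_0=p^f>2p+1$. So both are bounded and not extremal.

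For $\lambda_1$, the roots of $H_0$ have sum $b=(\zeta_0-1)\pi_0$, and $|b|>|p|$. Hence $y=-\frac pb\int_0^uH_0$ is integral, with reduction $u^p$. The matrix $\sm1y0{Q_0}$ is naive, as $H_0$ divides $y'$ and $Q_0'$. By Corollary~\ref{anydim} there is a reducible $\rb$ with a lift of type $\lambda_1$, such that the $0$-th component of the \'etale $\varphi$-module of $\rb^\vee$ has a basis with
$$
\varphi^f(e_1)=e_1,\qquad\varphi^f(e_2)=u^pe_1+u^{2p}e_2.
$$

Suppose $\rb$ also has a lift of type $\lambda_2$, with module $\fM$. The lattice $\overline{\fM}_0$ has a basis $u^{a_1}e_1,\ u^{a_2}e_2+ze_1$ with $z\in\FF((u))$. In this basis the diagonal entries of $\varphi^f$ have valuations $(q-1)a_1$ and $2p+(q-1)a_2$. These are non-negative with sum $2p<q-1$, so $a_1=a_2=0$. The normalised matrix is therefore
$$
\Cb_0=\begin{pmatrix}1&u^p+z(u^q)-u^{2p}z\\0&u^{2p}\end{pmatrix}.
$$
Integrality forces $z\in\FF[[u]]$. So the coefficient of $u^p$ in the upper right entry is $1$.

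By Theorem~\ref{lifting}, $\Cb_0$ lifts to a naive matrix of type $\lambda_2$. Its upper left entry is a unit, so row operations bring it to the form $\sm1y0{Q_0}$ with $\deg y<2p$. Modulo $(\varpi,u^{2p})$ the entry $y$ is determined by the row module of $\Cb_0$, so the coefficient of $u^p$ in $y$ is a unit. But $y'$ is the product of $H_0=u^p-\pi_0^p$ with a polynomial of degree at most $p-2$. So $y'$ has no term in $u^{p-1}$, a contradiction.
\end{proof}

\begin{rem}\label{sharpb}
The bound $p^g$ in (b) cannot be raised either. Let $p^f>2$, and let $\lambda$ have a single non-zero gap, equal to $p^f+1$ and lying above $\tau_0$. Inducing a crystalline character from the unramified quadratic extension gives a representation of type $\lambda$ whose semisimplified reduction on inertia is $\omega_0\oplus\omega_0$. For these characters $S_\lambda(\chi_1,\chi_2)$ is empty, since its inequalities force $s=0$ or $t=0$.
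\end{rem}

\begin{thebibliography}{CEGM17}
\bibitem[Abr97]{Abr} V. Abrashkin, \emph{The field of norms functor and the Br\"uckner--Vostokov formula}, Math. Ann. 308 (1997).
\bibitem[Bar21]{Bar} R. Bartlett, \emph{Degenerating products of flag varieties and applications to the Breuil--M\'ezard conjecture}, arXiv:2108.04094.
\bibitem[BS22]{BS} R. Bartlett and M. Steinmetz, \emph{Explicit Serre weights for $\GL_2$ via Kummer theory}, arXiv:2207.00402.
\bibitem[BBH+23]{BBH} R. Bellovin, N. Borade, A. Hilado, K. Kansal, H. Lee, B. Levin, D. Savitt and H. Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$}, arXiv:2309.13665.
\bibitem[BhS23]{BhS} B. Bhatt and P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).
\bibitem[CEGM17]{CEGM} F. Calegari, M. Emerton, T. Gee and L. Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. 153 (2017).
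\bibitem[DDR16]{DDR} L. Demb\'el\'e, F. Diamond and D. Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma 4 (2016).
\bibitem[DS17]{DS1} F. Diamond and S. Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, arXiv:1712.03775.
\bibitem[DS25]{DS2} F. Diamond and S. Sasaki, \emph{On Galois representations associated to mod $p$ Hilbert modular forms}, arXiv:2512.02570.
\bibitem[EG98]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[FL82]{FL} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem[GLS14]{GLS14} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem[GLS15]{GLS15} T. Gee, T. Liu and D. Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi 3 (2015).
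\bibitem[KLS26]{KLS} K. Kansal, B. Levin and D. Savitt, \emph{Inclusions between $p$-bounded crystalline loci in dimension two}, arXiv:2607.26305.
\bibitem[Kis06]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in: Algebraic geometry and number theory, Progr. Math. 253 (2006), 459--496.
\bibitem[LLLM23]{LLLM} D. Le, B. V. Le Hung, B. Levin and S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. 231 (2023).
\bibitem[PY26]{PY} D. Pham and S. Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check{G}$-crystalline representations}, arXiv:2612.15926.
\bibitem[Ser87]{Ser} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline{\QQ}/\QQ)$}, Duke Math. J. 54 (1987).
\bibitem[Ste20]{Ste} M. Steinmetz, \emph{Explicit Serre weights for two-dimensional Galois representations over a ramified base}, arXiv:2002.06029.
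\bibitem[Wan17]{Wan} X. Wang, \emph{Weight elimination in two dimensions when $p=2$}, arXiv:1711.09035.
\bibitem[Wie22]{Wie} H. Wiersema, \emph{Geometric modularity for algebraic and non-algebraic weights}, arXiv:2205.00946.
\end{thebibliography}

\end{document}
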